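\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathrm{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Maximal Complexity in a Hamming Ball: a Proof by Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a binary string $x$ of length $n$, let $g_x(r)$ be the largest Kolmogorov
complexity that can be reached by flipping at most $r$ bits of $x$.
Kozachinskiy and Vereshchagin determined, with precision $O(\log n)$, all
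possible values of the triple $(\C(x),r,g_x(r))$: when the first two
coordinates are fixed, the third one ranges over an explicit interval. Most of
their proof is a construction, based on list-decodable codes, of strings that
realize the points of this interval.

We give a short proof of the same theorem in which that construction is not
needed. Any two strings of complexity $k$ can be joined by a sequence of
single-bit flips along which the complexity remains $k+O(\log n)$. One flip
changes $g_x(r)$ by $O(\log n)$. So once the two ends of the interval are
attained, all the values in between are attained too.
\end{abstract}

\section{Introduction}

Let $x$ be a binary string of length $n$, let $B_r(x)$ be the set of strings at
Hamming distance at most $r$ from $x$, and let $\C$ stand for plain Kolmogorov
complexity. How \emph{simple} an element of $B_r(x)$ can be is the subject of
algorithmic rate--distortion theory~\cite{VV10}. How \emph{complex} it can be
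is measured by the \emph{complexity profile}
\[
  g_x(r)\ =\ \max\{\C(y): y\in B_r(x)\}.
\]

Buhrman, Fortnow, Newman and Vereshchagin~\cite{BFNV05} used Harper's
isoperimetric inequality to bound this quantity from below in terms of $\C(x)$.
Posobin and Shen~\cite{PS19} discussed the two extreme examples, a random
element of a Hamming ball and a random codeword, and asked which profiles
occur. Kozachinskiy and Vereshchagin~\cite{KV26} answered this question for a
single radius. The purpose of the present paper is a simpler proof of their
answer.

\paragraph{The theorem.}
Following~\cite{KV26}, we say that $(k,r,l)$ is \emph{realizable} if $\C(x)=k$
and $g_x(r)=l$ for some $x\in\{0,1\}^n$. Put
\[
  V(a)=\sum_{0\le i\le a}\binom ni,\qquad
  r_k=\min\{a\ge0:\ V(a)\ge2^{k-1}\}\quad(0\le k\le n).
\]
As errors are measured in multiples of $\log n$, it is understood that $n\ge2$.

\begin{theorem}[{\cite[Theorem~1]{KV26}}]\label{th:triples}
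For some absolute constant $c$, the following statements are true for all $n$
and all natural numbers $k\le n$, $r$ and $l$.
\begin{enumerate}
\item[(a)] \textup{(Necessity)} Every realizable triple $(k,r,l)$ satisfies
  \[
    \log V(r_k+r)-c\log n\ \le\ l\ \le\
    \min\{n,\,\log V(r_k)+\log V(r)\}+c\log n .
  \]
\item[(b)] \textup{(Sufficiency)} Whenever
  \[
    \log V(r_k+r)\ \le\ l\ \le\ \min\{n,\,\log V(r_k)+\log V(r)\},
  \]
  there is a realizable triple $(k'',r,l'')$ with $|k''-k|\le c\log n$ and
  $|l''-l|\le c\log n$.
\end{enumerate}
\end{theorem}

\paragraph{The proof.}
The main work is in part~(b). The proof in~\cite{KV26}, which is the only
earlier one we know, builds for each $l$ a \emph{concentrator}: a set of about
$2^k$ strings whose $r$-neighborhood has about $2^l$ elements, even after a
small fraction of the set is deleted. It is a union of balls around the words
of a list-decodable code. Its stability under deletions is derived from
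Harper's inequality, applied ball by ball, and the radius of the balls is then
tuned to $l$.

We vary the string itself. The key fact is that the strings of complexity about
$k$ are connected to each other in the cube (Proposition~\ref{prop:path}).
Erase the bits of $x$ one at a time, and use the freed space to store as many
fresh random bits as there was information lost. This turns $x$, at nearly
constant complexity, into about $k$ random bits padded with zeros. The same
random bits can serve for two different strings, so these strings are joined by
a path. Along the path $g_x(r)$ moves in steps of $O(\log n)$, and hence it
comes close to every intermediate value.

It remains to find one string with small $g_x(r)$ and one with large $g_x(r)$.
The first is taken from a Hamming ball, and the second is found by computing a
single expectation. Thus part~(b) requires no concentrators, no list decoding
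and no isoperimetry.

For part~(a) we keep the idea of~\cite{BFNV05}, which is also used
in~\cite{KV26}, and only shorten the calculation. The case of Harper's
inequality needed there is proved in Section~\ref{sec:lemma}, so we take for
granted nothing but textbook properties of $\C$.

Continuity arguments for Kolmogorov complexity were developed by Romashchenko
and Shen~\cite{RS15}. In particular, they pair a prefix of a shortest
description of $x$ with a prefix of an independent random string. Our path is a
variant of that device which stays inside $\{0,1\}^n$. For effective dimension
there are related results on connectedness of level sets in Euclidean
space~\cite{Turetsky11} and on interpolation between codewords and sparse
sequences~\cite{GMSW23}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. We write $a\lesssim b$ for $a\le b+O(\log n)$ and
$a\approx b$ for $|a-b|=O(\log n)$; all hidden constants are absolute. The
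prefix of length $i$ of a string $x$ is denoted $x_{\le i}$, and
$B_r(A)=\bigcup_{x\in A}B_r(x)$. We assume $r\le n$, since replacing a larger
radius by $n$ changes none of $g_x(r)$, $V(r)$ and $V(r_k+r)$.

We use three standard facts about complexity; see~\cite{LV08,SUV17}.
\begin{itemize}
\item \emph{Counting.} Fewer than $2^{t+1}$ strings have complexity at most
  $t$. Hence a finite non-empty set $A$ has an element of complexity greater
  than $\log|A|-1$. The same holds for complexity with any fixed condition.
\item \emph{Indexing.} If a fixed algorithm enumerates $A$ when given a
  constant number of integers of magnitude $O(n)$, then $\C(y)\lesssim\log|A|$
  for all $y\in A$.
\item \emph{Symmetry of information.} $\C(u,v)\approx\C(u)+\C(v\mid u)$ for all
  strings $u,v$ of length at most~$n$.
\end{itemize}
We also need two classical facts about the cube. The second is due to
Harper~\cite{Harper66}.

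\begin{lemma}\label{l:cube}
\leavevmode
\begin{enumerate}
\item[(i)] The ratio $V(s+1)/V(s)$ is non-increasing in $s\ge0$. Hence it is at
  most $V(1)/V(0)=n+1$, and $V(s+r)/V(s)$ is non-increasing in $s$ for each $r$.
\item[(ii)] If $A\subseteq\{0,1\}^n$ and $|A|\ge V(m)$ for an integer $m\ge0$,
  then $|B_r(A)|\ge V(m+r)$.
\end{enumerate}
\end{lemma}

Both are proved in Section~\ref{sec:lemma}. By~(i) and the minimality of $r_k$
we have $2^{k-1}\le V(r_k)\le(n+1)2^k$, so
\begin{equation}\label{eq:rk}
  \log V(r_k)\ \approx\ k .
\end{equation}

\section{Properties of the profile}\label{sec:profile}

\begin{proposition}\label{prop:props}
For all $x,x'\in\{0,1\}^n$ and every radius $r$:
\begin{enumerate}
\item[(P1)] if $x$ and $x'$ differ in at most one position, then
  $g_x(r)\approx g_{x'}(r)$ and $\C(x)\approx\C(x')$;
\item[(P2)] $g_x(r)\lesssim\min\{n,\,\C(x)+\log V(r)\}$;
\item[(P3)] if $\C(x)=k\le n$, then $g_x(r)\gtrsim\log V(r_k+r)$.
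\end{enumerate}
\end{proposition}

\begin{proof}
Flipping the bit in a given position changes the complexity of any string by
$O(\log n)$, and the flip that takes $x$ to $x'$ maps $B_r(x)$ onto $B_r(x')$.
This gives (P1). An element of $B_r(x)$ can be specified either literally or by
$x$ and its index in the ball. This gives (P2).

For (P3), put $l=g_x(r)$ and $Y=\{z\in\{0,1\}^n: g_z(r)\le l\}$. Given $n$, $r$
and $l\le n+O(1)$, we can enumerate $Y$: output $z$ once all elements of
$B_r(z)$ have received descriptions of length at most $l$. As $x\in Y$,
indexing yields $k\lesssim\log|Y|$.

Let $m$ be the largest integer in $[0,r_k]$ with $V(m)\le|Y|$; it exists, as
$V(0)=1$. Either $m=r_k$, or $|Y|<V(m+1)\le(n+1)V(m)$. In both cases
$\log V(m)\gtrsim\log V(r_k)$, by~\eqref{eq:rk}. All elements of $B_r(Y)$ have
complexity at most $l$. So counting and parts (ii) and (i) of
Lemma~\ref{l:cube} give, in this order,
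\[
  2^{l+1}\ >\ |B_r(Y)|\ \ge\ V(m+r)\ \ge\ \frac{V(m)}{V(r_k)}\,V(r_k+r).
\]
Taking logarithms, we obtain (P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:triples}(a)]
The left inequality is (P3). The right one is (P2) combined with~\eqref{eq:rk}.
\end{proof}

\section{Realizable triples}\label{sec:triples}

We now turn to part~(b). First we show how to move between two strings of
nearly the same complexity, and then we choose the two strings.

\begin{definition}
A \emph{path} is a finite sequence of strings of length $n$ in which
consecutive strings differ in at most one position.
\end{definition}

\begin{proposition}\label{prop:path}
Any $x,x'\in\{0,1\}^n$ with $\C(x)\le\C(x')$ are joined by a path on which
every string $z$ satisfies $\C(x)\lesssim\C(z)\lesssim\C(x')$.
\end{proposition}

\begin{proof}
By counting, there is $w\in\{0,1\}^n$ with $\C(w\mid x,x')\ge n$. For
$i,j\ge0$ with $i+j\le n$ consider the string
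\[
  z(i,j)\ =\ x_1\ldots x_i\ 0^{\,n-i-j}\ w_j\ldots w_1 .
\]
We have $\C(w_{\le j}\mid x_{\le i})\approx j$. Indeed, the upper bound is
trivial. The lower bound holds because a description of $w_{\le j}$ given
$x_{\le i}$, together with $i$ and the other $n-j$ bits of $w$, describes $w$
given $x$. The string $z(i,j)$ and the pair $(x_{\le i},w_{\le j})$ are
computable from each other given $n,i,j$. So, by symmetry of information,
\begin{equation}\label{eq:z}
  \C(z(i,j))\ \approx\ \C(x_{\le i})+j .
\end{equation}

Now let $j$ make up for the information missing from the prefix:
\[
  j_i\ =\ \min\{n-i,\ \C(x\mid x_{\le i})\},\qquad z_i\ =\ z(i,j_i)
  \qquad(0\le i\le n).
\]
Since $\C(x\mid x_{\le i})\le n-i+O(1)$, we have
$j_i=\C(x\mid x_{\le i})+O(1)$. Hence, for every $i$, by~\eqref{eq:z} and
symmetry of information,
\[
  \C(z_i)\ \approx\ \C(x_{\le i})+\C(x\mid x_{\le i})\ \approx\ \C(x).
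\]
Appending one bit to the condition changes conditional complexity by $O(1)$.
Therefore $z_i$ and $z_{i+1}$ differ in at most $1+|j_i-j_{i+1}|=O(1)$
positions. Flipping these positions one by one, we get a path from $z_n=x$ to
$z_0=z(0,j_0)$, where $j_0\approx\C(x)$. Each string on this path is within
distance $O(1)$ of some $z_i$, so by (P1) its complexity is $\approx\C(x)$.

The strings $z(0,j)=0^{n-j}w_j\ldots w_1$ involve no bits of $x$. Thus the same
construction for $x'$, with the same $w$, joins $x'$ to a string $z(0,j_0')$
with $j_0'\approx\C(x')$, through strings of complexity $\approx\C(x')$.
Finally, the strings $z(0,j)$ with $j$ running from $j_0$ to $j_0'$ form a path
that links these two paths, and $\C(z(0,j))\approx j$ by~\eqref{eq:z}.
\end{proof}

The next lemma supplies the ends of the path. The first string is the ball
example from~\cite{BFNV05,KV26}. The second comes from the usual random
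covering estimate.

\begin{lemma}\label{lem:ends}
For all $k\le n$ and $r$ there are $x^-,x^+\in\{0,1\}^n$, both of complexity
$\approx k$, such that
\[
  g_{x^-}(r)\ \lesssim\ \log V(r_k+r),\qquad
  g_{x^+}(r)\ \gtrsim\ L:=\min\{n,\,k+\log V(r)\}.
\]
\end{lemma}

\begin{proof}
\emph{The lower end.} Let $x^-$ be a most complex element of $B_{r_k}(0^n)$. By
counting and indexing, $\C(x^-)\approx\log V(r_k)\approx k$. The bound on
$g_{x^-}(r)$ follows by indexing, as $B_r(x^-)\subseteq B_{r_k+r}(0^n)$.

\emph{The upper end.} Take $N=2^k$ balls of radius $r$ with independent uniform
centers, and put $p=V(r)/2^n$. Since $(1-p)^N\le e^{-Np}\le1/(1+Np)$, a fixed
string is covered with probability at least
$Np/(1+Np)\ge\frac12\min\{1,Np\}$. The expected number of covered strings is
therefore at least $2^{L-1}$. So there is a set $A$ with $|A|\le2^k$ and
$|B_r(A)|\ge2^{L-1}$. Take the first such set in a fixed effective order; it is
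computable from $n,k,r$.

By counting, there are $a\in A$ and $y\in B_r(a)$ with $\C(y)\ge L-2\ge k-2$.
By indexing, $\C(a)\lesssim k$. Walk from $a$ to $y$ along a shortest path, and
let $x^+$ be the first string on it of complexity at least $k-2$. Either
$x^+=a$, or the preceding string has complexity below $k-2$ and (P1) applies.
In both cases $\C(x^+)\approx k$. Moreover, $y\in B_r(x^+)$, so
$g_{x^+}(r)\ge L-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:triples}(b)]
Take $x^-$ and $x^+$ from Lemma~\ref{lem:ends}. By~\eqref{eq:rk} and the
hypothesis on $l$,
\[
  g_{x^-}(r)\ \lesssim\ l\ \lesssim\ g_{x^+}(r).
\]
Proposition~\ref{prop:path} gives a path from $x^-$ to $x^+$ consisting of
strings of complexity $\approx k$. Let $z$ be the first string on it with
$g_z(r)\ge l$, or its last string $x^+$ if there is none. Then
$g_z(r)\gtrsim l$. Also $g_z(r)\lesssim l$: either $z=x^-$, or the preceding
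string $z'$ has $g_{z'}(r)<l$ and (P1) applies. Thus $\C(z)\approx k$ and
$g_z(r)\approx l$, and $(\C(z),r,g_z(r))$ is the required triple.
\end{proof}

\section{Open questions}\label{sec:open}

Our argument, like Theorem~\ref{th:triples}, deals with one radius at a time.
Kozachinskiy and Vereshchagin also show that each of the two bounds can be
attained by one string for all radii at once. To our knowledge, describing all
attainable profiles~\cite{PS19,KV26} is still an open problem. A path lets us
adjust one value of the profile while keeping $\C(x)$ nearly fixed. Can the
higher-dimensional arguments of~\cite{RS15} be used to adjust several values
simultaneously?

\section{The proof of Lemma~\ref{l:cube}}\label{sec:lemma}

This proof is included for completeness, with no claim of novelty.
See~\cite{FF81} for another short proof of Harper's theorem and~\cite{BL91} for
the use of fractional Hamming balls.

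Write $V_n$ for $V$ in dimension $n\ge0$. Set $V_n(s)=0$ for integers $s<0$,
and extend $V_n$ to real arguments by linear interpolation. Pascal's rule gives
$V_n(t)=V_{n-1}(t)+V_{n-1}(t-1)$ for $n\ge1$ and all real $t$. As $V_n$ maps
$[-1,n]$ bijectively onto $[0,2^n]$ and is constant afterwards, the formula
\[
  \varphi_n(V_n(t))\ =\ V_n(t+1)\qquad(t\ge-1)
\]
defines a continuous function $\varphi_n$ on $[0,2^n]$. For $s=0,\dots,n$ it is
linear on $[V_n(s-1),V_n(s)]$, with slope
$\binom n{s+1}/\binom ns=(n-s)/(s+1)$. These slopes are non-negative and
decreasing, so $\varphi_n$ is non-decreasing and concave.

\emph{Part (i).} By concavity and $\varphi_n(0)=1\ge0$, the ratio
$\varphi_n(v)/v$ is non-increasing. Take $v=V_n(s)$.

\emph{Part (ii).} We show by induction on $n$ that
\begin{equation}\label{eq:harper}
  |B_1(A)|\ \ge\ \varphi_n(|A|)\qquad
  \text{for every non-empty }A\subseteq\{0,1\}^n .
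\end{equation}
This suffices: by monotonicity of $\varphi_n$, the inequality $|A|\ge V(m)$
then implies $|B_1(A)|\ge V(m+1)$, and we repeat this $r$ times.

For $n=0$ both sides of~\eqref{eq:harper} equal $1$. For $n\ge1$ write
$|A|=V_n(t)$ with $t\ge0$, and put $u=V_{n-1}(t)$, $v=V_{n-1}(t-1)$ and
$\varphi=\varphi_{n-1}$. Then
\[
  |A|=u+v,\qquad \varphi(v)=u,\qquad \varphi_n(|A|)=\varphi(u)+\varphi(v).
\]
Split $A$ according to the last bit into $A_0,A_1\subseteq\{0,1\}^{n-1}$, of
sizes $a$ and $b$. We may assume $a\ge b$, so $A_0$ is non-empty. The two
corresponding parts of $B_1(A)$ are $B_1(A_0)\cup A_1$ and $B_1(A_1)\cup A_0$.

If $a\ge u$, then by the induction hypothesis and monotonicity
\[
  |B_1(A)|\ \ge\ \varphi(a)+a\ \ge\ \varphi(u)+u\ =\ \varphi(u)+\varphi(v).
\]
If $a<u$, then $a+b=u+v$ gives $v<b\le a<u$. In particular $A_1$ is non-empty
too, and by the induction hypothesis and concavity
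\[
  |B_1(A)|\ \ge\ \varphi(a)+\varphi(b)\ \ge\ \varphi(u)+\varphi(v).
\]
This proves~\eqref{eq:harper} and the lemma.\qed

\end{document}
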